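\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.77in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{FourRemarks}{Four Remarks}
\newtheorem{example}{Example}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Class groups and towers in every signature]{Class groups of large rank and infinite class field towers in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $m,d\geq 2$ and every signature $(r_1,r_2)$ of degree $d$, we prove that there are infinitely many number fields $K$ with
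$$
\rk_m\CL(K)\geq r_2+\left\lceil \frac{d}{m-1}\right\rceil .
$$
For $d\geq m$ this improves Nakano's bound $r_2+1$. It also improves Levin's bound, which requires $d>(m-1)^2$ and does not allow the signature to be prescribed. In particular, the $m$-ranks of totally real fields can grow linearly with the degree. As a consequence, for every prime $p$, all but finitely many signatures contain infinitely many fields with an infinite $p$-class field tower. The ideal classes are specializations of divisors on the curves $x^ey^m=H(x)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

The construction of number fields whose class groups contain a prescribed subgroup is a classical problem, which begins with the genus theory of Gauss. For a finite abelian group $A$, let $\rk_m A$ be the largest $k$ for which $(\Z/m\Z)^k$ embeds in $A$. It is expected that $\rk_m \CL(K)$ is unbounded as $K$ runs over the fields of any fixed degree $d\geq 2$. Genus theory confirms this when $m\mid d$ (see \cite{RZ}), but it gives nothing when $m$ is prime to $d$ and $K$ has no intermediate subfields.

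In 1922, Nagell \cite{Nagell} found infinitely many imaginary quadratic fields with a class of order $m$. Yamamoto \cite{Yamamoto} raised the rank to $2$, and also treated real quadratic fields. Building on work of Azuhata and Ichimura \cite{AI}, Nakano \cite{Nakano} proved in 1985 that every signature $(r_1,r_2)$ of degree $d=r_1+2r_2\geq 2$ contains infinitely many fields with
\begin{equation}\label{Nak}
\rk_m\CL(K)\geq r_2+1.
\end{equation}
Levin \cite{Levin1, Levin2} later recast such constructions in terms of algebraic points on curves. When $d>(m-1)^2$, he obtained infinitely many fields of degree $d$ with
\begin{equation}\label{Lev}
\rk_m\CL(K)\geq \left\lfloor\frac{d+1}{2}\right\rfloor+\left\lceil\frac{d}{m-1}\right\rceil-m .
\end{equation}
This geometric method was developed further by Gillibert and Levin \cite{GL} and by Bilu and Gillibert \cite{BG}. The signature cannot be prescribed in (\ref{Lev}), and for totally real fields (\ref{Nak}) gives rank $1$, however large the degree is. For $m=2$, bounds which are linear in $d$ go back to Ishida \cite{Ishida} and Ichimura \cite{Ichimura}. For general $m$, we know of no published improvement of (\ref{Nak}) for totally real fields of arbitrary degree.

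The dependence on the signature matters for class field towers. By the theorem of Golod and Shafarevich \cite{GS}, in the form given in \cite{Roquette}, the $p$-class field tower of $K$ is infinite if
\begin{equation}\label{GSineq}
\rk_p\CL(K)\geq 2+2\sqrt{r_1+r_2+\delta_p},
\end{equation}
where $\delta_p=1$ if $K$ contains the $p$th roots of unity, and $\delta_p=0$ otherwise. One therefore obtains infinite $p$-towers from genus theory when $p\mid d$, and from (\ref{Nak}) when there are many complex places. Neither argument reaches totally real fields of large prime degree. Here we treat every signature at once.

Suppose that $d\geq m\geq 2$. We define integers $s\geq 1$, $e$, $N$ and $M$ by
\begin{equation}\label{params}
d=(m-1)s+e,\qquad 1\leq e\leq m-1,\qquad N:=d+s=ms+e,\qquad M:=mse.
\end{equation}
Note that $s+1=\lceil d/(m-1)\rceil$. Given a tuple $\ba=(a_1,\dots,a_N)$ over a field of characteristic $0$, let $H_{\ba}(x):=\prod_{i=1}^N(x-a_i)$. There is a unique monic polynomial $g_{\ba}$ of degree $s$ for which $x^eg_{\ba}^m-H_{\ba}$ has degree less than $d$ (see Lemma~\ref{root}). Our fields are generated by roots of the polynomials
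\begin{equation}\label{Fdef}
F_{\ba,\lambda}(x):=x^e\left(g_{\ba}(x)+\frac{\lambda}{m}\right)^m-H_{\ba}(x)=\lambda x^d+\cdots .
\end{equation}

We say that $\ba$ is {\it generic} if the following conditions hold.
\begin{itemize}
\item[(G1)] The $a_i$ are distinct and non-zero, and $F_{\ba,0}$ has degree $d-1$, is square-free, and is coprime to $H_{\ba}$.
\item[(G2)] For every $\lambda\in\C^{\times}$, the polynomial $F_{\ba,\lambda}$ has at least $d-1$ distinct roots.
\end{itemize}
Fix a signature $(r_1,r_2)$ of degree $d$. A pair $(\ba,\lambda)\in\R^N\times\R^{\times}$ is {\it admissible} if $F_{\ba,\lambda}$ has $d$ distinct roots, exactly $r_1$ of which are real. For a prime $q\mid m$, a pair $(\ba,\lambda)\in\Q_q^N\times\Q_q^{\times}$ is {\it admissible} if $F_{\ba,\lambda}$ has $d$ distinct roots in $\Q_q$, and for each root $\theta$ the numbers $\theta,\theta-a_1,\dots,\theta-a_N$ are non-zero and have valuations divisible by $m$. Simple roots vary continuously, and so admissibility is an open condition. As usual, an {\it $S_d$-field} is a field of degree $d$ whose Galois closure has group $S_d$.

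The first theorem reduces the problem to the places dividing $m\infty$.

\begin{theorem}\label{General}
Let $\ba\in\Q^N$ be generic, and suppose that each $a_i$ is, up to sign, an $M$th power in $\Q$. Suppose that for each place $v\mid m\infty$ there is a $\tau_v\in\Q_v^{\times}$ for which $(\ba,\tau_v^M)$ is admissible. Then the roots of the polynomials $F_{\ba,\tau^M}$, with $\tau\in\Q^{\times}$, generate infinitely many $S_d$-fields $K$ of signature $(r_1,r_2)$ with $\rk_m\CL(K)\geq r_2+s+1$.
\end{theorem}

We show that these hypotheses can always be met. This gives our main result.

\begin{theorem}\label{MainTheorem}
Let $m\geq 2$, and let $(r_1,r_2)$ be any signature of degree $d\geq 2$. There are infinitely many number fields $K$ of signature $(r_1,r_2)$ for which
$$
\rk_m\CL(K)\geq r_2+\left\lceil\frac{d}{m-1}\right\rceil .
$$
If $d\geq m$, then we may also require that they are $S_d$-fields.
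\end{theorem}

\begin{corollary}\label{Towers}
If $m\geq 2$ and $d\geq(2m-1)^2$, then every signature of degree $d$ contains infinitely many $S_d$-fields whose $p$-class field tower is infinite for every prime $p\mid m$. In particular, for each prime $p$, infinite $p$-class field towers occur in all but finitely many signatures.
\end{corollary}

\begin{FourRemarks} \ \

\noindent
(1) For $d<m$, Theorem~\ref{MainTheorem} is Nakano's theorem, and we claim nothing new. For $d\geq m$ it is strictly stronger than (\ref{Nak}). With $r_2=\lfloor d/2\rfloor$, it exceeds (\ref{Lev}) by $m$ when $d$ is even, and by $m-1$ when $d$ is odd. For some small pairs $(m,d)$, special constructions give more (for example, see \cite{LYW}).

\smallskip
\noindent
(2) The use of superelliptic curves together with Hilbert irreducibility is due to Levin \cite{Levin1, Levin2}. Approximate roots of polynomials with many rational zeros are familiar from Mestre's elliptic curves of large rank \cite{Mestre}. What we add is the factor $x^e$, the additional class of $\theta$ itself, and the local constructions of Section~\ref{LocalResult}, which control the signature and the primes dividing $m$.

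\smallskip
\noindent
(3) An $S_d$-field has no intermediate subfields. Hence neither the ideal classes nor the towers are inherited from smaller fields.

\smallskip
\noindent
(4) We do not prove that the $m$-rank is unbounded in a fixed degree. Moreover, for each $p$, Corollary~\ref{Towers} leaves finitely many signatures undecided.
\end{FourRemarks}

\begin{example}
Let $m=3$ and $d=4$, so that $(s,e,N)=(1,2,5)$. If $\sigma_1,\dots,\sigma_5$ are the elementary symmetric functions of the $a_i$, and $c:=(\lambda-\sigma_1)/3$, then
$$
F_{\ba,\lambda}(x)=\lambda x^4+(3c^2-\sigma_2)x^3+(c^3+\sigma_3)x^2-\sigma_4x+\sigma_5 .
$$
These polynomials give infinitely many $S_4$-fields of each signature with $3$-rank at least $r_2+2$.
\end{example}

\begin{example}
For $m=5$ and $d=101$, we obtain totally real fields with $5$-rank at least $26$, where (\ref{Nak}) gives $1$. For $r_2=50$ we obtain $5$-rank at least $76$, where (\ref{Lev}) gives $72$.
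\end{example}

\begin{example}
For odd $p$, the $S_d$-fields with $d\geq 3$ have $\delta_p=0$. Inserting Theorem~\ref{MainTheorem} directly in (\ref{GSineq}), we find infinite $3$-class field towers in every signature of degree $d\geq 23$, and infinite $5$-class field towers in every signature of degree $d\geq 77$.
\end{example}

In Section~\ref{Curves} we construct the ideal classes and prove Theorem~\ref{General}. Section~\ref{LocalResult} produces admissible pairs over $\R$ and over $\Q_q$ by splitting the multiple roots of a degenerate polynomial. In Section~\ref{MainProof} we combine these local solutions to prove Theorem~\ref{MainTheorem} and Corollary~\ref{Towers}.

\section{Ideal classes from curves and the proof of Theorem~\ref{General}}\label{Curves}

We keep the notation (\ref{params}) throughout. If $\theta$ is a root of $F_{\ba,\lambda}$ and $y:=g_{\ba}(\theta)+\lambda/m$, then
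\begin{equation}\label{curve}
\prod_{i=1}^N(\theta-a_i)=\theta^ey^m .
\end{equation}
We shall arrange that $\theta$ and all of the $\theta-a_i$ generate $m$th powers of ideals, and that $N$ of these numbers are independent modulo $m$th powers.

\subsection{The ideal classes}

We first justify the definition of $g_{\ba}$.

\begin{lemma}\label{root}
Let $H$ be a monic polynomial of degree $N$ over a field of characteristic $0$. For each scalar $\lambda$, there is a unique monic $g$ of degree $s$ for which $x^eg^m-H-\lambda x^d$ has degree less than $d$. It has the form $g=g_0+\lambda/m$, where the coefficients of $g_0$ are polynomials over $\Z[1/m]$ in those of $H$.
\end{lemma}

\begin{proof}
Write $g=x^s+c_1x^{s-1}+\dots+c_s$. For $1\leq j\leq s$, the coefficient of $x^{N-j}$ in $x^eg^m$ is $mc_j$ plus an integral polynomial in $c_1,\dots,c_{j-1}$. Since $N-s=d$, we may solve successively for $c_1,\dots,c_s$, and $\lambda$ enters only at the last step.
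\end{proof}

In particular, let $g$ be any monic polynomial of degree $s$, and let $F=\lambda x^d+\cdots$ be any polynomial of degree at most $d$. If $\ba$ lists the roots of $x^eg^m-F$, then $F=F_{\ba,\lambda}$.

The passage to class groups is the following standard lemma (compare \cite{Levin1, GL}).

\begin{lemma}\label{rank}
Let $K$ have signature $(r_1,r_2)$, and let $\mu_K$ be its group of roots of unity. Suppose that $\beta_1,\dots,\beta_N\in K^{\times}$ generate a subgroup $V\cong(\Z/m\Z)^N$ of $K^{\times}/\mu_KK^{\times m}$, and that each $(\beta_i)$ is the $m$th power of a fractional ideal. Then $\rk_m\CL(K)\geq N-(r_1+r_2-1)$.
\end{lemma}

\begin{proof}
Sending $\beta$ to the class of the ideal $\mathfrak{b}$ with $(\beta)=\mathfrak{b}^m$ defines a homomorphism $V\to\CL(K)$. Its kernel lies in the image of $\mathcal{O}_K^{\times}/\mu_K$, and so it can be generated by $r_1+r_2-1$ elements. The claim follows from the Smith normal form.
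\end{proof}

Now let $\ba$ be as in Theorem~\ref{General}. Let $S$ be the finite set of primes $q\nmid m$ at which some $a_i$, some $a_i-a_j$ with $i\neq j$, or the leading coefficient of $F_{\ba,0}$ is not a unit. We normalize $v_q(q)=1$.

\begin{lemma}\label{valuations}
There is a constant $B$, depending only on $\ba$ and $m$, with the following property. Let $\tau\in\Q^{\times}$ satisfy $v_q(\tau)<-B$ for all $q\in S$. Let $\theta$ be a root of $F_{\ba,\tau^M}$, and put $K:=\Q(\theta)$. Then $\theta,\theta-a_1,\dots,\theta-a_N$ have order divisible by $m$ at every prime of $K$ not dividing $m$, provided that they are non-zero.
\end{lemma}

\begin{proof}
Put $\lambda:=\tau^M$ and $F:=F_{\ba,\lambda}$. Let $q\nmid m$, and let $w$ be an extension of $v_q$ to $K$. We must show that $w(\theta)$ and the $w(\theta-a_i)$ lie in $m\cdot w(K^{\times})$, a group which contains $m\Z$. We have $v_q(a_i)\in M\Z$, and $\ell:=v_q(\lambda)\in M\Z$.

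First suppose that $\ell\geq 0$. Taking $B\geq 0$, we have $q\notin S$, and so $g_{\ba}+\lambda/m$ and $F$ have $q$-integral coefficients. If $w(\theta)\geq 0$, then $w(y)\geq 0$ in (\ref{curve}). Since the $a_i$ are units, (\ref{curve}) forces $w(\theta)=0$. Since the $a_i$ are distinct modulo $q$, at most one $\theta-a_i$ is a non-unit, and its valuation is then $m\cdot w(y)$. If instead $w(\theta)<0$, then $\ell>0$, and so $F\equiv F_{\ba,0}\pmod q$. The coefficient of $x^{d-1}$ in $F$ is therefore a unit, and the Newton polygon gives $w(\theta-a_i)=w(\theta)=-\ell\in m\Z$.

Now suppose that $\ell<0$. We have
\begin{equation}\label{expand}
F=F_{\ba,0}+\sum_{k=1}^m\binom{m}{k}\left(\frac{\lambda}{m}\right)^kx^eg_{\ba}^{m-k}.
\end{equation}
Choose $C\geq 0$ so that all coefficients of $F_{\ba,0}$ and of $g_{\ba},\dots,g_{\ba}^{m-1}$ have valuation at least $-C$. We take $C=0$ when $q\notin S$. The $k$th summand in (\ref{expand}) involves only the powers $x^j$ with $e\leq j\leq j_k:=e+(m-k)s$. Its leading coefficient has valuation at least $k\ell$, and its other coefficients have valuation at least $k\ell-C$. The points $(j_k,k\ell)$ lie on the segment from $(e,m\ell)$ to $(d,\ell)$, which has slope $|\ell|/s$. It follows, if $q\notin S$ or if $B$ is large enough, that the Newton polygon of $F$ has exactly the three vertices
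$$
\bigl(0,\,v_q(H_{\ba}(0))\bigr),\qquad (e,\,m\ell),\qquad (d,\,\ell).
$$
Hence we have
$$
w(\theta)=\frac{\ell}{s}\qquad\text{or}\qquad w(\theta)=\frac{v_q(H_{\ba}(0))-m\ell}{e}.
$$
Both values lie in $m\Z$, because $M=mse$. Enlarging $B$ if necessary, the first is less than every $v_q(a_i)$, and the second is greater than every $v_q(a_i)$. Therefore $w(\theta-a_i)$ equals $w(\theta)$ or $v_q(a_i)$, and so it lies in $m\Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{General}}

We establish the required independence over a function field, and then specialize.

\begin{lemma}\label{geometric}
Let $\ba$ be generic, and let $\tau$ be an indeterminate. Then the following are true.

\noindent
(1) The polynomial $F_{\ba,\tau^M}$ is irreducible over $\C(\tau)$. If $x$ is a root, then adjoining the $m$th roots of $x,x-a_1,\dots,x-a_{N-1}$ gives an extension of $\C(\tau,x)$ of degree $m^N$.

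\noindent
(2) The Galois group of $F_{\ba,\tau^M}$ over $\C(\tau)$ is $S_d$.
\end{lemma}

\begin{proof}
For (1), we begin instead with an indeterminate $x$. Let $\Omega$ be obtained from $\C(x)$ by adjoining the $m$th roots of $x,x-a_1,\dots,x-a_N$. It has degree $m^{N+1}$, and it is unramified away from $0,\infty$ and the $a_i$. It contains an element $y$ with $x^ey^m=H_{\ba}(x)$, and it is generated over $L_0:=\C(x,y)$ by the $N$ radicals in the statement. Therefore $[L_0:\C(x)]=m$ and $[\Omega:L_0]=m^N$. Put $\lambda:=m(y-g_{\ba}(x))$, so that $L_0=\C(x,\lambda)$ and $F_{\ba,\lambda}(x)=0$.

Let $x_0$ be a root of $F_{\ba,0}$. By (G1) it is a simple root, and it differs from the $a_i$. It is non-zero because $F_{\ba,0}(0)=-H_{\ba}(0)\neq 0$. Hence $\Omega$ is unramified above $x_0$, and $g_{\ba}(x_0)^m=H_{\ba}(x_0)/x_0^e\neq 0$. Choose a place above $x_0$ at which $y$ takes the value $g_{\ba}(x_0)$. The factorization
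$$
F_{\ba,0}(x)=x^e\prod_{\zeta^m=1}\bigl(g_{\ba}(x)-\zeta y\bigr)
$$
shows that $\lambda$ has a simple zero there. By Eisenstein's criterion, $T^M-\lambda$ is irreducible over $\Omega$. If $\tau$ is a root and $L:=\C(x,\tau)=L_0(\tau)$, then we obtain
$$
[L:\C(x)]=mM\qquad\text{and}\qquad[\Omega(\tau):L]=m^N.
$$
As a polynomial in $T$, the expression $F_{\ba,T^M}(x)$ has degree $mM$ and leading coefficient $x^e/m^m$, and it is not divisible by $x$. It is therefore irreducible in $\C[x,T]$. This proves (1).

For (2), consider the degree $d$ cover of the $\lambda$-line defined by $F_{\ba,\lambda}(x)=0$. It is connected by (1). It is unbranched over $\lambda=0$ by (G1), since the fibre consists of $d-1$ simple roots and one simple root at infinity. By (G2), its local monodromy at every other finite point is trivial or a transposition. The affine line is simply connected, and so the monodromy group is a transitive group generated by transpositions. Hence it is $S_d$. The splitting field is unramified at $\lambda=0$, while $\C(\tau)/\C(\lambda)$ is totally ramified there. These extensions are thus linearly disjoint, and (2) follows.
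\end{proof}

We use Hilbert's irreducibility theorem in the following form (see Chapter 3 of \cite{Serre}). Let $k$ be a number field, and consider finitely many polynomials $P_j\in\Q[T,X]$ which are irreducible in $X$ over $\C(T)$. Then the set of $\tau\in\Q$ for which every $P_j(\tau,X)$ is irreducible over $k$ is dense in $\prod_{v\in\Sigma}\Q_v$, for each finite set $\Sigma$ of places.

\begin{proof}[Proof of Theorem~\ref{General}]
Let $k$ be any number field containing the roots of unity of order $12m$. By Lemma~\ref{geometric}, the tower of radicals in (1) and the splitting field in (2) come from regular extensions of $\Q(\tau)$, of degrees $dm^N$ and $d!$. Apply Hilbert's theorem to the minimal polynomials of primitive elements of these extensions, and discard finitely many values of $\tau$. We obtain $\tau\in\Q^{\times}$ with the following properties, where $\theta$ is a root of $F_{\ba,\tau^M}$ and $K:=\Q(\theta)$.
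\begin{itemize}
\item[(i)] The pair $(\ba,\tau^M)$ is admissible at every $v\mid m\infty$.
\item[(ii)] We have $v_q(\tau)<-B$ for every $q\in S$.
\item[(iii)] The polynomial $F_{\ba,\tau^M}$ has Galois group $S_d$ over $k$.
\item[(iv)] The $m$th roots of $\theta,\theta-a_1,\dots,\theta-a_{N-1}$ generate an extension of $kK$ of degree $m^N$.
\end{itemize}
Here (i) and (ii) can be imposed because they are non-empty open conditions at finitely many places.

By (i) and (iii), $K$ is an $S_d$-field of signature $(r_1,r_2)$ which is linearly disjoint from $k$. Moreover, $\mu_K=\{\pm1\}$. Indeed, for $d\geq 3$ the only abelian subfield of $K$ is $\Q$, and for $d=2$ we use that $k$ contains $\Q(\sqrt{-1},\sqrt{-3})$. Since $-1$ is an $m$th power in $k$, (iv) shows that $\theta,\theta-a_1,\dots,\theta-a_{N-1}$ generate a copy of $(\Z/m\Z)^N$ in $K^{\times}/\mu_KK^{\times m}$.

These $N$ numbers generate $m$th powers of fractional ideals. At the primes dividing $m$ this is (i), and at the other primes it follows from (ii) and Lemma~\ref{valuations}. Lemma~\ref{rank} now gives
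$$
\rk_m\CL(K)\geq (d+s)-(r_1+r_2-1)=r_2+s+1.
$$
Finally, we may enlarge $k$ to contain the Galois closures of any finite list of fields already found. The resulting field $K$ is then new, and so there are infinitely many such fields.
\end{proof}

\section{An auxiliary local result}\label{LocalResult}

Theorem~\ref{General} requires $H_{\ba}=x^eg^m-F$ to split completely, although its degree exceeds that of $F$ by $s$. The next theorem shows that this is compatible with admissibility. We put $\epsilon_i:=1$ for $i<N$, and $\epsilon_N:=(-1)^{s-1}$.

\begin{theorem}\label{local}
For every signature of degree $d$ and every place $v\mid m\infty$, there are $\alpha_1,\dots,\alpha_N$ and $\tau$ in $\Q_v^{\times}$ for which the pair $\bigl((\epsilon_i\alpha_i^M)_{i},\tau^M\bigr)$ is admissible.
\end{theorem}

By the remark after Lemma~\ref{root}, we may choose $g$ and $F$ freely, and then define $\ba$ to be the list of roots of $H:=x^eg^m-F$. In both cases we perturb the degenerate choice
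\begin{equation}\label{degenerate}
F_0=\lambda x^eg^{m-1},\qquad H_0=x^eg^{m-1}(g-\lambda),
\end{equation}
where $g(0)=0$. The factor $g-\lambda$ provides $s$ roots of $H$, and the other $d$ roots appear next to the roots of $F$.

\subsection{Proof of Theorem~\ref{local} at the real place}

Write $s=n+2J$ with $n\in\{1,2\}$, and let
$$
g:=x^n\prod_{j=1}^J(x-j)^2 .
$$
Fix a small $\lambda>0$ for which $g-\lambda$ has $s$ simple real roots. They are all positive when $s$ is odd, and exactly one of them is negative when $s$ is even. None of them lies in $\{0,\dots,J\}$.

We have $x^eg^{m-1}=\prod_{j=0}^J(x-j)^{k_j}$, where $k_0=e+n(m-1)$, and $k_j=2m-2$ for $j\geq 1$. Let $\delta\in\{0,1\}$ satisfy $\delta\equiv k_0\equiv d\pmod 2$. For small $\eps>0$, put
$$
F:=\lambda(x-\eps)^{\delta}\prod_{j=0}^J\ \prod_{i=1}^{\lfloor k_j/2\rfloor}(x-j-3i\eps)^2 .
$$
As $\eps\to 0$, we have $F\to F_0$ and $H\to H_0$. Hence $H$ has $s$ real roots which tend to those of $g-\lambda$.

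Let $u>0$ be fixed, and consider $x=j+u\eps$. Then $x^eg^m$ is positive and is $O(\eps^{k_j+1})$. Unless $x$ is a root of $F$, the value $F(x)$ has exact order $\eps^{k_j}$, and so $H(x)$ and $F(x)$ have opposite signs for small $\eps$. At each double root $z=j+3i\eps$ of $F$, we therefore have
$$
H(z-\eps)<0,\qquad H(z)>0,\qquad H(z+\eps)<0.
$$
If $\delta=1$, then we also have $H(\eps/2)>0>H(3\eps/2)$. These sign changes occur on disjoint intervals, and they give $d$ further positive roots of $H$. Thus $H$ has $N=d+s$ distinct non-zero real roots for small $\eps$.

Fix such an $\eps$. The polynomial $F$ has $\lfloor d/2\rfloor$ factors $(x-z)^2$. Replace $r_2$ of them by $(x-z)^2+\eta$, and the others by $(x-z)^2-\eta$, where $\eta>0$ is small. The new $F$ has $d$ distinct roots, exactly $r_1$ of which are real. The new $H$ still has $N$ distinct real roots, with the same signs as before. We may order them so that $\epsilon_ia_i>0$ for all $i$. Since $\lambda>0$, and positive reals are $M$th powers, this completes the proof. \qed

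\subsection{Proof of Theorem~\ref{local} at a prime $q\mid m$}

Write $v=v_q$ and $\pi:=q^M$. Recall that $\Q_q^{\times M}$ is open in $\Q_q^{\times}$. Let
$$
\rho_0:=0,\qquad \rho_j:=\pi^j\quad(1\leq j\leq s-1),\qquad g:=\prod_{j=0}^{s-1}(x-\rho_j).
$$
The differences $\rho_j-\rho_l$ with $j\neq l$ have valuations in $M\Z$. Hence so do the numbers $g'(\rho_j)$. Moreover, $(-1)^{s-1}g'(0)$ is a power of $\pi$.

Let $\lambda$ be a large power of $\pi$. By Hensel's Lemma, $g-\lambda$ has simple roots $b_0,\dots,b_{s-1}\in\Q_q$, and $(b_j-\rho_j)g'(\rho_j)/\lambda\to 1$ as $\lambda\to 0$. We may therefore fix $\lambda$ so that
\begin{equation}\label{bs}
v(b_l-\rho_j)\in M\Z\ \text{ for all } j,l,\qquad b_0\in(-1)^{s-1}\Q_q^{\times M},\qquad b_l\in\Q_q^{\times M}\ \text{ for } l\geq 1.
\end{equation}

We have $x^eg^{m-1}=\prod_j(x-\rho_j)^{k_j}$, where $k_0=e+m-1$, and $k_j=m-1$ for $j\geq 1$. Let $\eps$ be a large power of $\pi$, and put
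$$
\theta_{j,i}:=\rho_j+\eps\pi^i\quad(1\leq i\leq k_j),\qquad F:=\lambda\prod_{j,i}(x-\theta_{j,i}).
$$
As $\eps\to 0$ in $\Q_q$, we have $H\to H_0$. Hence $H$ has roots $b_l'\in\Q_q$ with $b_l'\to b_l$. Since $x^eg^m$ vanishes to order $k_j+1$ at $\rho_j$, we also have the coefficientwise limit
$$
\eps^{-k_j}H(\rho_j+\eps u)\longrightarrow-\lambda\prod_{l\neq j}(\rho_j-\rho_l)^{k_l}\cdot\prod_{i=1}^{k_j}(u-\pi^i)
$$
of polynomials in $u$. The roots of the limit are simple. By Hensel's Lemma, $H$ has roots $a_{j,i}\in\Q_q$ with $(a_{j,i}-\theta_{j,i})/\eps\to 0$. For small $\eps$, the $b_l'$ and the $a_{j,i}$ are $s+d=N$ distinct numbers, and so they are all of the roots of $H$.

We have $a_{0,i}/(\eps\pi^i)\to 1$, and $a_{j,i}/\rho_j\to 1$ for $j\geq 1$. Together with (\ref{bs}), this shows that for small $\eps$ every root of $H$ is an $M$th power, apart from $b_0'$, which is $(-1)^{s-1}$ times an $M$th power. We list $b_0'$ last.

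It remains to check the valuations at a root $\theta=\theta_{j,i}$ of $F$. For small $\eps$, the numbers
$$
v(\theta),\qquad v(\theta-b_l')=v(\rho_j-b_l),\qquad v(\theta-a_{l,h})=v(\theta-\theta_{l,h})\quad\bigl((l,h)\neq(j,i)\bigr)
$$
all lie in $M\Z$. This accounts for every factor of $H(\theta)$ except $\theta-a_{j,i}$. Since $H(\theta)=\theta^eg(\theta)^m$ is non-zero and has valuation divisible by $m$, the same is true of this last factor. The pair is therefore admissible, and $\lambda$ is an $M$th power. \qed

\section{Proof of Theorem~\ref{MainTheorem}}\label{MainProof}

We first check that the genericity conditions are harmless.

\begin{lemma}\label{generic}
The generic tuples contain a non-empty Zariski open subset of $\C^N$.
\end{lemma}

\begin{proof}
Both conditions depend only on $H_{\ba}$, and $\ba\mapsto H_{\ba}$ is a surjection onto the space of monic polynomials of degree $N$. Condition (G1) is Zariski open. To see that it can be satisfied, take $g=x^s$ and $F=x^{d-1}+c$ with $c\neq 0$. Then $F$ is square-free and coprime to $H=x^N-F$, we have $H(0)\neq 0$, and $H$ is square-free for all but finitely many $c$.

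For (G2), consider the pairs $(g,F)$ for which $F$ has degree $d$ and at most $d-2$ distinct roots. They form a constructible set of dimension at most $s+(d-1)=N-1$. If $\ba$ fails (G2), then $H_{\ba}$ lies in the image of this set under $(g,F)\mapsto x^eg^m-F$. This image is not Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
If $d<m$, then $\lceil d/(m-1)\rceil=1$, and the claim is Nakano's theorem (\ref{Nak}). Suppose that $d\geq m$. For each $v\mid m\infty$, Theorem~\ref{local} provides $\alpha_{1,v},\dots,\alpha_{N,v}$ and $\tau_v$ in $\Q_v^{\times}$. By weak approximation and Lemma~\ref{generic}, there are $\alpha_1,\dots,\alpha_N\in\Q^{\times}$, arbitrarily close to the $\alpha_{i,v}$ at all of these places, for which $\ba:=(\epsilon_i\alpha_i^M)_i$ is generic. Admissibility is an open condition, and so we may assume that each $(\ba,\tau_v^M)$ is admissible. Theorem~\ref{General} now gives infinitely many $S_d$-fields of signature $(r_1,r_2)$ with
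$$
\rk_m\CL(K)\geq r_2+s+1=r_2+\left\lceil\frac{d}{m-1}\right\rceil . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Towers}]
Since $\sqrt d\geq 2m-1$, we have $d\geq 2(m-1)\sqrt d+(2m-1)$. It follows that
$$
\frac{d}{m-1}\geq 2+2\sqrt d+\frac{1}{m-1}\geq 2+2\sqrt d+\frac{1}{\sqrt d}\geq 2+2\sqrt{d+1}.
$$
If $K$ is one of the fields in Theorem~\ref{MainTheorem} and $p\mid m$, then $\rk_p\CL(K)\geq\rk_m\CL(K)\geq d/(m-1)$. As $r_1+r_2+\delta_p\leq d+1$, the inequality (\ref{GSineq}) holds, and so the $p$-class field tower of $K$ is infinite.
\end{proof}

\end{document}
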